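# Injectivity of ReLU layers beyond Gaussian weights

Claude

*Autonomous unpublished manuscript*

## Abstract

Does the width that makes a random ReLU layer injective depend on the law of its weights? We study $x\mapsto \mathrm{ReLU}(Wx+b)$, with $W$ of size $m\times n$ and $m/n\to\alpha$. For Gaussian weights and no bias, a sharp threshold $\alpha_\star$ was predicted by Maillard, Bandeira, Belius, Dokmanić and Nakajima and recently established by Xie, who proved $4\le\alpha_\star<7$. We determine the threshold for every symmetric weight law of finite variance and every symmetric bias law. It equals
$$\max\{\alpha_\star,\ 2/(1-p_0)\},$$
where $p_0$ is the probability that a weight vanishes. Above this value the inverse is Lipschitz with a dimension-free constant. Without symmetry the formula can fail, but no centered law of finite variance does better than the Gaussian. We also prove $\alpha_\star>6$ by an explicit stochastic control. Hence seven is the smallest integer expansion factor that gives injectivity, for Gaussian, uniform and binary weights alike, and this remains true when two thirds of the weights are deleted at random.

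## 1 Introduction

How many random neurons does it take to tell all inputs apart, when the weights are not Gaussian? We consider the layer
$$\varphi_{W,b}(x)_\mu=\mathrm{ReLU}\Big(\frac{w_\mu\cdot x+b_\mu}{\sqrt n}\Big),\qquad x\in\mathbb R^n,\quad \mu=1,\dots,m .$$
The matrix $W$, with rows $w_\mu$, has i.i.d. entries of law $\nu$, with mean zero and variance one. The biases $b_\mu$ are i.i.d. and independent of $W$. Their law may depend on $n$, and $b=0$ is allowed. We call the model *symmetric* if both laws are invariant under $t\mapsto -t$. Throughout, $n\to\infty$ and $m/n\to\alpha\in(0,\infty)$.

### 1.1 Injectivity and the choice of weights

Layers are commonly initialized with uniform weights, and they are often quantized or pruned. It is not clear that the Gaussian theory applies to them. Injectivity is decided by the worst input, which may be carried by a few coordinates, and no central limit theorem holds in such directions. Moreover, a discrete matrix is not in general position, so having $n$ active neurons does not guarantee rank $n$. We will see that each of these effects can move the threshold.

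### 1.2 Injectivity and the perceptron ground state

**Notation –** We write $G$, with rows $g_\mu$, for an $m\times n$ standard Gaussian matrix, and $\gamma,\Phi$ for the standard normal density and distribution function. An event holds w.h.p. if its probability tends to one. We set $p_0=\nu(\{0\})$, and let $\rho<1$ be the largest mass of an atom of $\nu$, with $\rho=0$ if there is none.

Define the active set and its minimal size by
$$\mathcal A(x)=\{\mu: w_\mu\cdot x+b_\mu\ge0\},\qquad N(W,b)=\min_{x\in\mathbb R^n}|\mathcal A(x)|,\qquad N_G=N(G,0).$$
Almost surely, $N_G$ is the ground state energy $\min_{x\in S^{n-1}}\#\{\mu:g_\mu\cdot x>0\}$ of the spherical perceptron. The link with injectivity is the following known fact [PKLDH, FH], proved in Appendix A.1 for completeness.

**Proposition 1.1.** *If the rows $\{w_\mu\}_{\mu\in\mathcal A(x)}$ fail to span $\mathbb R^n$ for some $x$, then $\varphi_{W,b}$ is not injective. Moreover, for all $x,x'$,*
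$$\|\varphi_{W,b}(x)-\varphi_{W,b}(x')\|^2\ge\frac1{4n}\sum_{\mu\in\mathcal A((x+x')/2)}\big(w_\mu\cdot(x-x')\big)^2 .$$

### 1.3 Related work

**The Gaussian threshold –** After the first bounds of Puthawala et al. [PKLDH], Maillard et al. [MBBDN] proved injectivity for $\alpha>7.65$. They predicted a threshold near $6.698$ by replica symmetry breaking, and asked for a proof of the heuristic lower bound $5.32$. Stojnic [Sto] obtained consistent numerical values by lifted duality. Variational formulas for the perceptron free energy are now theorems; see [OAI, Xie] and the references in [CM]. We use the following result.

**Theorem 1.2** ([Xie, Theorem 1.1 and Sections 1, 3, 4])**.** *The ratio $N_G/n$ converges in probability and in $L^1$ to a constant $e(\alpha)$, given by a zero-temperature Parisi formula. There is $\alpha_\star\in[4,7)$ with $e(\alpha_\star)=1$, $e<1$ on $(0,\alpha_\star)$ and $e>1$ on $(\alpha_\star,\infty)$.*

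**Universality –** Lindeberg's method gives universality when the optimization runs over delocalized vectors, as in [MS, GKLSZ], or over the cube [NS]. On the whole sphere, Sawhney and Sellke [SS] treat spin glasses with polynomial Hamiltonians. Füredi [Für] extended Cover's theorem [Cov] to binary patterns. Universality of the ground state considered here, and its consequences for injectivity, were left open in [MBBDN].

**Stability –** Deterministic lower Lipschitz bounds for ReLU layers appear in [PKLDH, FH], and condition numbers are studied in [XZ]. Our estimate holds at every ratio above the threshold.

### 1.4 Main results

**Theorem 1.3 (Threshold and stability).** *In the symmetric model, let*
$$\alpha_{\rm inj}(\nu)=\max\Big\{\alpha_\star,\ \frac{2}{1-p_0}\Big\}.$$

*(i) If $\alpha<\alpha_{\rm inj}(\nu)$, then w.h.p. $\varphi_{W,b}$ is not injective.*

*(ii) If $\alpha>\alpha_{\rm inj}(\nu)$, there is $c=c(\alpha,\nu)>0$ such that w.h.p.*
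$$\|\varphi_{W,b}(x)-\varphi_{W,b}(x')\|\ge c\,\|x-x'\|\qquad\text{for all }x,x'\in\mathbb R^n .$$

The first term in the maximum comes from the next theorem. The second comes from inputs that silence every neuron connected to a given coordinate.

**Theorem 1.4 (Universality of the ground state).** *For any centered $\nu$ of variance one, any bias law and any $\varepsilon>0$, w.h.p. $N(W,b)\le(e(\alpha)+\varepsilon)n$. In the symmetric model, $N(W,b)/n\to e(\alpha)$ in probability.*

We also raise the best known lower bound on $\alpha_\star$ from $4$ to $6$. In particular, this proves the bound $5.32$ proposed in [MBBDN].

**Theorem 1.5 (Six is not enough).** *We have $e(6)\le0.994$. Hence $6<\alpha_\star<7$.*

Together, these results give $\alpha_{\rm inj}(\nu)=\alpha_\star$ for every symmetric $\nu$ with $p_0\le2/3$. This covers uniform and $\pm1$ weights, and the sparse ternary matrices of Achlioptas [Ach], for which $p_0=2/3$. For $p_0\ge5/7$ the threshold is exactly $2/(1-p_0)$.

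**The role of symmetry –** The Gaussian threshold is the best possible in our class, and skewed laws can be arbitrarily worse.

**Proposition 1.6.** *For any centered $\nu$ of variance one and any bias law, $\varphi_{W,b}$ is w.h.p. not injective if $\alpha<\alpha_\star$, or if $\alpha\min\{\nu([0,\infty)),\nu((-\infty,0])\}<1$.*

For example, the law with mass $1/8$ at $\sqrt7$ and mass $7/8$ at $-1/\sqrt7$ is not injective for any $\alpha<8$. For this law even the free entropy differs from the Gaussian one at low temperature (Appendix A.6). Its universality, asserted in [MBBDN, Section 1.3] under moment conditions alone, therefore needs a further hypothesis.

### 1.5 Structure of the paper and open problems

Section 2 presents the tools behind Theorems 1.3 and 1.4, and Section 3 proves Theorem 1.5. The remaining proofs are in Appendix A. Appendix B evaluates the Gaussian integrals of Section 3; they have closed forms and can be checked with a table of $\Phi$.

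**Open problems –** We do not determine the threshold for skewed laws or for laws of infinite variance. Nor do we find the rate at which $c(\alpha,\nu)$ may vanish at the threshold. The decimal value $6.698$ remains uncertified.

## 2 Comparison with the Gaussian perceptron

For a finite nonempty $\Sigma\subset S^{n-1}$ and a field $h\in\mathbb R^m$, put
$$\mathcal E_\Sigma(W,h)=\min_{x\in\Sigma}\#\{\mu:w_\mu\cdot x+h_\mu>0\}.$$
A scalar in place of $h$ stands for a constant vector.

### 2.1 Large coordinates act as a field

We split an input into a few large coordinates and a remainder, using the critical index of Servedio [Ser]. The large coordinates and the bias produce a field $h$, which is not Gaussian but is symmetric. The key observation is that such a field cannot lower the expected ground state energy. The proof rests on a monotonicity property of the density of a Gaussian maximum, found for instance in [CCK].

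**Lemma 2.1 (Symmetric fields do not help).** *Let $h$ have independent symmetric coordinates, independent of $G$. For $\delta\in[0,1]$,*
$$\mathbb E\,\mathcal E_\Sigma(G,h-\delta)\ge\mathbb E\,\mathcal E_\Sigma(G,0)-2\delta m,\qquad \mathbb E\,\mathcal E_\Sigma(G,\delta)\le\mathbb E\,\mathcal E_\Sigma(G,0)+2\delta m .$$

The remainder is handled by a Lindeberg argument in the spirit of [MS]. It is uniform in the field.

**Lemma 2.2 (Flat vectors).** *For $D,\varepsilon>0$ there is $\eta=\eta(D,\varepsilon,\nu)>0$ with the following property. If $|\Sigma|\le e^{Dn}$ and $\|x\|_\infty\le\eta$ on $\Sigma$, then for all $h\in\mathbb R^m$,*
$$|\mathbb E\,\mathcal E_\Sigma(W,h)-\mathbb E\,\mathcal E_\Sigma(G,h)|\le\varepsilon(m+n).$$

### 2.2 Discretization and rank

With only two moments, the operator norm of $W$ need not be of order $\sqrt n$. We therefore discretize by random rounding, as in [Liv]. The event $\Omega=\{\|W\|_F^2\le2mn\}$ holds w.h.p. by the law of large numbers. For $\zeta\in(0,1/2]$, let
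$$\Lambda_\zeta=\{y\in(\zeta/\sqrt n)\mathbb Z^n:\ 1/2\le\|y\|\le3/2\}.$$
A volume comparison gives $|\Lambda_\zeta|\le(C/\zeta)^n$, with $C$ absolute.

**Lemma 2.3 (Rounding).** *On $\Omega$, every unit vector $y$ has a rounding $y'\in\Lambda_\zeta$, supported in the support of $y$, such that*
$$\|y-y'\|_\infty\le\zeta/\sqrt n,\qquad\|y'\|_1\le3\|y\|_1,\qquad\|W(y-y')\|^2\le2\zeta^2m .$$

The last two lemmas replace general position.

**Lemma 2.4 (Small balls).** *Let $w$ have i.i.d. entries of law $\nu$.*

*(a) If $k$ coordinates of $a$ have modulus at least $s$, then $\sup_z\mathbb P(|w\cdot a-z|\le t)\le C_\nu(1+t/s)/\sqrt k$.*

*(b) We have $\limsup_{t\downarrow0}\ \sup_n\ \sup_{\|y\|\ge1/2}\mathbb P(|w\cdot y|\le t)\le\rho$.*

**Lemma 2.5 (Cover's theorem without general position).** *Let $v_1,\dots,v_M$ be independent symmetric random vectors in $\mathbb R^d$. Let $\mathsf F$ be the event that some $x$ satisfies $v_j\cdot x<0$ for all $j$.*

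*(a) Conditionally on the vectors up to their signs, $\mathsf F$ has probability at most $\mathbb P(\mathrm{Bin}(M,1/2)\le d)$.*

*(b) If the entries are i.i.d. with symmetric law $\nu$, and $\kappa>0$, then $\mathbb P(\mathsf F)\to1$ as $d\to\infty$, uniformly over $M\le(2-\kappa)d$.*

## 3 An explicit control: proof of Theorem 1.5

### 3.1 Achievable laws

Message passing produces directions along which the rows of $G$ have a prescribed empirical law. We quote the result in a rescaled form.

**Theorem 3.1** (Montanari and Zhou [MZ, Section 3.2])**.** *Let $\xi\sim\mathcal N(0,1)$, and let $B$ be an independent Brownian motion. Let $\tilde S$ be differentiable, and let $\sigma_t$ be progressively measurable for the filtration generated by $\xi$ and $B$. Assume*
$$\mathbb E\,\tilde S(\xi)^2=1/\alpha,\qquad\mathbb E\,\tilde S'(\xi)^2\le1/\alpha,\qquad\mathbb E(\sigma_t-1)^2\le1/\alpha\quad(0\le t\le1).$$
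*Then there are random unit vectors $x$, depending on $G$, such that the empirical law of $(g_\mu\cdot x)_{\mu\le m}$ converges weakly in probability to the law of*
$$\frac4{\sqrt{17}}\Big(\xi-\tilde S(\xi)+\frac14\int_0^1\sigma_t\,dB_t\Big).$$

In their notation, this is the choice $q=16/17$, $q(t)=1/\sqrt{17}$, $F(v)=-\alpha\sqrt q\,\tilde S(v/\sqrt q)$ and $\phi_t=\sigma_t-1$. Our task is to meet the three constraints at $\alpha=6$ while leaving mass less than $1/6$ on $[0,\infty)$.

### 3.2 The shift

Let $S$ interpolate linearly between the points
$$(0,\,0.33),\quad(0.6,\,0.69),\quad(0.75,\,0.75),\quad(0.9,\,0.735),\quad(1.2,\,0.555).$$
Extend it by $S(\xi)=0.33\,e^{1.5\xi}$ for $\xi\le0$, and by $S(\xi)=0.555\,e^{-1.15(\xi-1.2)}$ for $\xi\ge1.2$. Appendix B.1 gives
$$\mathbb E\,S(\xi)^2\le0.16656<\tfrac16,\qquad\mathbb E\,S'(\xi)^2\le0.16504<\tfrac16.\tag{1}$$
The variable $X=\xi-S(\xi)$ is negative exactly when $\xi<3/4$. We now choose $\sigma$, and set $U=X+\frac14\int_0^1\sigma_t\,dB_t$. Write $r=\sqrt{1-t}$.

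### 3.3 Keeping the inactive neurons inactive

Suppose $\xi<3/4$, and put $u=-4X>0$. Let
$$\psi(\theta)=\mathbb E(\theta-B_1)_+=\gamma(\theta)+\theta\Phi(\theta),$$
an increasing bijection from $\mathbb R$ onto $(0,\infty)$. Choose $\theta=0,\ \frac12,\ 1$ for $\xi$ in $(0.6,0.75)$, $(0.3,0.6]$, $(0,0.3]$ respectively. For $\xi\le0$, choose $\theta=\psi^{-1}(u)$. Set
$$a=u/\psi(\theta),\qquad\sigma_t=a\,\mathbb P(B_1<\theta\mid\xi,B_t).$$
Itô's formula gives $U=-\frac a4(\theta-B_1)_+\le0$.

Conditionally on $\xi$, we have $\mathbb E(\sigma_t-1)^2=(1-a\Phi(\theta))^2+a^2V_\theta(t)$. Here $V_\theta(t)$ is the covariance of the indicators of $\{Z<\theta\}$ and $\{Z'<\theta\}$, for standard normals with correlation $t$. Thus
$$V_\theta(t)=\frac1{2\pi}\int_0^t\frac{e^{-\theta^2/(1+s)}}{\sqrt{1-s^2}}\,ds .$$
The numerator is nondecreasing in $s$, and $\arccos t\ge\sqrt{2(1-t)}$. Hence
$$V_\theta(t)\le\tfrac2\pi\arcsin(t)\,V_\theta(1)\le(1-0.9r)V_\theta(1).$$
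It follows that $N_t:=\mathbb E[(\sigma_t-1)^2;\ \xi<3/4]$ satisfies
$$N_t\le(1-0.9r)N_1+0.9rN_0 .\tag{2}$$
Appendix B.2 shows that $N_0\le0.0539$ and $N_1\le0.1005$.

### 3.4 Switching off marginal neurons

Let $\xi_1\in(0.75,1.15)$, to be fixed below. For $\xi\in[0.75,\xi_1]$, take $\sigma_t=1+(1-t)^{1/4}$ until $X+\frac14\int_0^t\sigma\,dB$ reaches zero, and $\sigma_t=0$ afterwards. Freezing a constraint when it becomes tight is the idea of the Lovett–Meka walk [LM]. For $\xi>\xi_1$, take $\sigma_t=1$.

Since $\int_0^1(1+(1-t)^{1/4})^2dt=49/15$, the reflection principle gives the total frozen mass as
$$\mathbb E\big[2\Phi(-X/\omega);\ 0.75\le\xi\le\xi_1\big],\qquad\omega=\frac7{4\sqrt{15}}.\tag{3}$$
By Appendix B.3, this exceeds $0.0618$ at $\xi_1=1.15$. By continuity we may fix $\xi_1$ so that it equals $0.061$.

At time $t$, frozen neurons have $(\sigma_t-1)^2=1$, and the others in the window have $(\sigma_t-1)^2=r$. The window has mass at most $\Phi(1.15)-\Phi(0.75)\le0.1016$. So it contributes at most $0.061(1-r)+0.1016r$ to $\mathbb E(\sigma_t-1)^2$. Together with (2),
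$$\mathbb E(\sigma_t-1)^2\le(1-r)(0.061+N_1)+r(0.1016+0.1N_1+0.9N_0)\le0.1615<\tfrac16 .$$
Finally, $U>0$ requires $\xi\ge3/4$ and no freezing, so
$$\mathbb P(U>0)\le\Phi(-3/4)-0.061<0.16563 .$$

### 3.5 Conclusion

Mollify $S$, and add the constant $c'>0$ that makes the result $\tilde S$ satisfy $\mathbb E\tilde S(\xi)^2=1/6$. The mollification converges to $S$ uniformly, and its derivative converges to $S'$ in $L^2(\gamma)$. By (1), $c'$ stays bounded away from zero. For a fine enough mollification we therefore have $\tilde S>S$ everywhere and $\mathbb E\tilde S'(\xi)^2<1/6$.

Apply Theorem 3.1 with $\alpha=6$, this $\tilde S$, and the same $\sigma$. The limiting variable is a positive multiple of $U-(\tilde S-S)(\xi)$, so it gives mass at most $\mathbb P(U>0)$ to the closed set $[0,\infty)$. The portmanteau theorem yields $e(6)\le6\times0.16563<0.994$. Theorem 1.2 then gives $6<\alpha_\star<7$. ∎

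## A Proofs

### A.1 Proof of Proposition 1.1

If $y\ne0$ is orthogonal to the rows indexed by $\mathcal A(x)$, then $x$ and $x+ty$ have the same image for small $t$. For the second claim, apply to each $\mu\in\mathcal A((x+x')/2)$ the inequality $|s_+-t_+|\ge|s-t|/2$, which holds when $s+t\ge0$. ∎

### A.2 Proof of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1 –* We change the field one row at a time. Condition on the other rows and their fields, and let $\Gamma\subset\Sigma$ be the set of minimizers of their count. Counts are integers. So adding a row $g$ with field $t$ raises the minimum by one if $g\cdot x+t>0$ on all of $\Gamma$, and leaves it unchanged otherwise. By symmetry of $g$, the expected increase is
$$F(t)=\mathbb P\big(\max_{x\in\Gamma}g\cdot x<t\big).$$

Splitting according to the maximizer, which is a.s. unique, shows that $F$ has density $\gamma(t)D(t)$, where
$$D(t)=\sum_{x\in\Gamma}\mathbb P\Big(g\cdot\big(x'-(x\cdot x')x\big)\le t\,(1-x\cdot x')\ \text{ for all }x'\in\Gamma\Big).$$
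Since $x\cdot x'\le1$, the function $D$ is nondecreasing. This has two consequences. First, $\gamma$ is even, so
$$F(t)+F(-t)\ge2F(0)\qquad\text{for all }t.\tag{4}$$
Second, $1\ge\int_t^\infty\gamma D\ge D(t)\Phi(-t)$. Hence the density is at most $\gamma(t)/\Phi(-t)$, which is below $2$ on $(-\infty,1]$. In particular $F(\delta)\le F(0)+2\delta$, and summing over the rows gives the second claim.

For the first claim, it suffices to show that $F(t-\delta)+F(-t-\delta)\ge2F(0)-4\delta$ for all $t\ge0$. If $t\ge\delta$, use (4) at $t-\delta$ together with $F(-t-\delta)\ge F(-t+\delta)-4\delta$. If $t<\delta$, both arguments are negative and sum to $-2\delta$, so the density bound suffices. Averaging over the symmetric field gives $\mathbb EF(h_\mu-\delta)\ge F(0)-2\delta$. Sum over the rows. ∎

*Proof of Lemma 2.2 –* Let $\Delta_k(\eta)$ be the supremum of
$$\big|\mathbb P(w\cdot x^j+t>0\ \ \forall j\le k)-\mathbb P(g\cdot x^j+t>0\ \ \forall j\le k)\big|$$
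over all dimensions, all $t\in\mathbb R$, and all unit vectors $x^1,\dots,x^k$ with $\|x^j\|_\infty\le\eta$.

We claim that $\Delta_k(\eta)\to0$ as $\eta\to0$. Along any sequence with $\eta\to0$, extract a subsequence on which the Gram matrix converges and $t$ converges in $[-\infty,\infty]$. By Lindeberg's theorem, $(w\cdot x^j)_j$ and $(g\cdot x^j)_j$ have the same Gaussian limit. Its marginals are standard normal, so it does not charge the boundary of any translated orthant. The claim follows.

Now set $\beta=D/\varepsilon$ and
$$L(W)=-\beta^{-1}\log\sum_{x\in\Sigma}\exp\big(-\beta\,\#\{\mu:w_\mu\cdot x+h_\mu>0\}\big).$$
Then $0\le\mathcal E_\Sigma(W,h)-L(W)\le\varepsilon n$. Let $\langle\cdot\rangle$ be the Gibbs average for the system without row $\mu$, and let $\lambda=1-e^{-\beta}$. Adding that row increases $L$ by
$$-\beta^{-1}\log\big(1-\lambda\langle\mathbf 1\{w_\mu\cdot x+h_\mu>0\}\rangle\big)=\beta^{-1}\sum_{k\ge1}\frac{\lambda^k}k\Big\langle\prod_{j\le k}\mathbf 1\{w_\mu\cdot x^j+h_\mu>0\}\Big\rangle,$$
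where the $x^j$ are independent replicas. The Gibbs measure is independent of $w_\mu$. Replacing $w_\mu$ by $g_\mu$ thus changes $\mathbb EL$ by at most $\beta^{-1}\sum_k\lambda^k\Delta_k(\eta)/k$. By dominated convergence this is at most $\varepsilon$ for small $\eta$. Replace the $m$ rows in turn. ∎

### A.3 Proof of Lemmas 2.3, 2.4 and 2.5

*Proof of Lemma 2.3 –* Round each $y_i$ independently to a neighboring point of $(\zeta/\sqrt n)\mathbb Z$, preserving its mean. Then $\|y-y'\|\le\zeta\le1/2$, so $y'\in\Lambda_\zeta$. Also $\mathbb E\|y'\|_1=\|y\|_1$, and
$$\mathbb E\|W(y-y')\|^2\le\frac{\zeta^2}{4n}\|W\|_F^2\le\frac{\zeta^2m}2 .$$
By Markov's inequality, the last two required bounds fail with probabilities at most $1/3$ and $1/4$. Some outcome therefore satisfies both. ∎

*Proof of Lemma 2.4 –* Write $\mathcal Q(Y,\ell)$ for the largest probability that $Y$ lies in an interval of length $\ell$. The Kolmogorov–Rogozin inequality [Rog] states that, for independent $Y_i$ and $0<\lambda\le\ell$,
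$$\mathcal Q\Big(\sum_iY_i,\ \ell\Big)\le\frac{C\ell}{\lambda\big(\sum_i(1-\mathcal Q(Y_i,\lambda))\big)^{1/2}} .$$
Pick $\lambda_0>0$ with $\mathcal Q(W_{11},\lambda_0)<1$. Taking $\lambda=\lambda_0s$ and $\ell=\max\{2t,\lambda\}$ gives (a).

For (b), we may assume $\|y\|=1$. If $\|y\|_\infty>\eta$, condition on all entries of $w$ but the one multiplying the largest coordinate. The probability is then at most $\mathcal Q(W_{11},2t/\eta)$, which tends to $\rho$ as $t\to0$. If $\|y\|_\infty\le\eta$, it is at most $2t+2\Delta_1(\eta)$. Let $t\to0$, then $\eta\to0$. ∎

*Proof of Lemma 2.5 –* Let $\mathcal R$ be the number of sign vectors $\epsilon\in\{\pm1\}^M$ for which $\epsilon_jv_j\cdot x>0$ for all $j$ has a solution. Call $I\subset[M]$ *admissible* if $v_j\notin\mathrm{span}\{v_i:i\in I,\ i>j\}$ for every $j\in[M]$.

Then $\mathcal R$ equals the number of admissible sets; this is the broken circuit form of Zaslavsky's theorem [Zas]. Indeed, both numbers are $1$ if $M=0$, and both vanish if $v_M=0$. Otherwise, each is the sum of its value for $v_1,\dots,v_{M-1}$ and its value for the projections of these vectors on $v_M^\perp$.

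Given the vectors up to sign, $\mathsf F$ has probability $2^{-M}\mathcal R$. Admissible sets are linearly independent, so they have at most $d$ elements. This proves (a).

For (b), $\mathbb P(\mathsf F)$ is the probability that a uniformly random $I\subset[M]$ is admissible. W.h.p. $|I|\le(1-\kappa/4)d$. On a subspace of dimension $s$, some $s$ coordinates determine the others, so $v_j$ lies in a fixed such subspace with probability at most $\rho^{d-s}$ [Odl]. A set $I$ of the above size thus fails to be admissible with probability at most $M\rho^{\kappa d/4}\to0$. ∎

### A.4 Proof of Theorem 1.4

Fix $\delta\in(0,1/4)$, and let $\zeta=\delta^{3/2}/2$. On $\Omega$, the rounding $y'$ of any unit vector $y$ satisfies
$$\#\{\mu:|w_\mu\cdot(y-y')|>\delta\}\le\delta m.\tag{5}$$
Take $\eta$ from Lemma 2.2, with $D=\log(C/\zeta)$ and $\varepsilon=\delta$. Set
$$\Sigma=\{y'/\|y'\|:\ y'\in\Lambda_\zeta,\ \|y'\|_\infty\le\eta/2\}.$$
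Lemma 2.2 applies to $\Sigma$ and to its subsets. Call a unit vector $y$ *flat* if $\|y\|_\infty\le\eta/4$. For large $n$, the normalized rounding of a flat vector lies in $\Sigma$. Below, the constants in $O(\delta n)$ depend only on $\alpha$.

**Upper bound –** Let $L=\min_{x\in S^{n-1}}\#\{\mu:g_\mu\cdot x+3\delta>0\}$. Apply the second inequality of Lemma 2.1 to finite sets increasing to a dense subset of the sphere. The minimizers defining $N_G$ form an open set, so we obtain $\mathbb EL\le\mathbb EN_G+6\delta m$.

By rotation invariance, a minimizer $y$ for $L$ can be chosen uniformly distributed on the sphere. It is then flat w.h.p. Round it, with $G$ in place of $W$. If $g_\mu\cdot y\le-3\delta$ and $|g_\mu\cdot(y-y')|\le\delta$, then $g_\mu\cdot y'/\|y'\|<-\delta$. So (5) gives $\mathcal E_\Sigma(G,\delta)\le L+\delta m$ w.h.p.

By Lemma 2.2, $\mathbb E\,\mathcal E_\Sigma(W,\delta)\le\mathbb EN_G+O(\delta n)$. Changing one row changes $\mathcal E_\Sigma$ by at most one, so McDiarmid's inequality gives the same bound w.h.p. Finally $N(W,b)\le\mathcal E_\Sigma(W,\delta)$, since a row with $w_\mu\cdot x\le-\delta$ is inactive at $tx$ for large $t$. As $\delta$ is arbitrary, the first claim follows from Theorem 1.2.

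**Two uniform estimates –** From now on the model is symmetric. Put $K=\lfloor\sqrt n\rfloor$. For $J\subset[n]$ with $|J|\le2K$, define
$$v_\mu=(b_\mu,(W_{\mu i})_{i\in J}),\qquad\Sigma_J=\{x\in\Sigma:\ x_i=0\text{ for }i\in J\}.$$
There are $e^{o(n)}$ such sets $J$. Let $R=\delta\lceil n^2/\delta\rceil$, and define the odd function
$$Q(t)=\mathrm{sign}(t)\min\{\delta\lfloor|t|/\delta\rfloor,R\}.$$
For $a\in\mathbb R^{1+|J|}$, put $h(a)_\mu=Q(v_\mu\cdot a)$. We claim that w.h.p., for all $J$ with $\Sigma_J\neq\emptyset$ and all $a$,
$$\mathcal E_{\Sigma_J}(W,h(a)-3\delta)\ge\mathbb EN_G-O(\delta n).\tag{6}$$

Fix $J$. Write $v_\mu=\epsilon_\mu\bar v_\mu$ with independent uniform signs $\epsilon_\mu$, and condition on the $\bar v_\mu$. The vector $(Q(\bar v_\mu\cdot a))_\mu$ is constant on each face of an arrangement of at most $2mR/\delta$ hyperplanes, in dimension at most $2K+1$. It therefore takes at most $(4mR/\delta+1)^{2K+1}=e^{o(n)}$ values.

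For each value, $h(a)$ has independent symmetric coordinates and is independent of the columns outside $J$. Lemmas 2.2 and 2.1 bound the conditional mean of the left side of (6) from below by
$$\mathbb E\,\mathcal E_{\Sigma_J}(G,0)-6\delta m-\delta(m+n).$$
Moreover $\mathcal E_{\Sigma_J}(G,0)\ge N_G$ a.s. By McDiarmid's inequality, a downward deviation of $\delta m$ has probability at most $e^{-2\delta^2m}$. A union bound proves (6).

Next, half-spaces in dimension at most $2K+1$ have VC dimension at most $2K+2$. The Vapnik–Chervonenkis inequality and a union bound over $J$ show that w.h.p., for all $J$ and $a$,
$$\#\{\mu:v_\mu\cdot a>1\}\ge m\,\mathbb P(v_1\cdot a>1)-\delta m.\tag{7}$$

**Lower bound –** Assume $\Omega$, (6) and (7). The minimizers of $|\mathcal A(x)|$ form an open set, so we may pick one with no zero coordinate. Relabel the coordinates so that $|x_1|\ge\dots\ge|x_n|$, and let $r_k=\|(x_{k+1},\dots,x_n)\|$.

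*Case 1: $|x_{k+1}|\le\eta r_k/4$ for some $0\le k\le2K$.* Let $J=[k]$. The vector $y=(0,\dots,0,x_{k+1},\dots,x_n)/r_k$ is flat. Let $y'$ be its rounding, $s=\|y'\|$, and $y''=y'/s\in\Sigma_J$. With $a=(1,x_1,\dots,x_k)/(r_ks)$,
$$\frac{w_\mu\cdot x+b_\mu}{r_ks}=v_\mu\cdot a+\frac{w_\mu\cdot y}s .$$
Consider a row with $w_\mu\cdot y''+h(a)_\mu-3\delta>0$. Since $|w_\mu\cdot y''|\le\sqrt{2mn}\le R$, we have $h(a)_\mu>-R$, and hence $v_\mu\cdot a\ge h(a)_\mu-\delta$. If also $|w_\mu\cdot(y-y')|\le\delta$, then $w_\mu\cdot y/s\ge w_\mu\cdot y''-2\delta$, and the row is active at $x$. By (5) and (6),
$$|\mathcal A(x)|\ge\mathbb EN_G-O(\delta n).$$

*Case 2: there is no such $k$.* Then $r_{k+1}^2\le(1-\eta^2/16)r_k^2$ for $k\le2K$, so
$$r_{2K}\le(1-\eta^2/16)^{K/2}\sqrt n\,|x_K| .$$
For large $n$, the coordinates outside $J=[2K]$ therefore contribute at most $\sqrt{2mn}\,r_{2K}\le|x_K|$ to any preactivation. Put $a=(1,x_1,\dots,x_{2K})/|x_K|$. Every row with $v_\mu\cdot a>1$ is active at $x$.

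At least $K$ of the coordinates of $a$ indexed by $J$ have modulus at least one. Lemma 2.4(a) and symmetry give $\mathbb P(v_1\cdot a>1)\ge1/2-O(K^{-1/2})$. By (7), $|\mathcal A(x)|\ge m/2-2\delta m$. Since $\mathbb EN_G\le m/2$, we reach the same conclusion as in Case 1.

Letting $\delta\to0$ and using Theorem 1.2 ends the proof. ∎

### A.5 Proof of Theorem 1.3

**Part (i) –** If $\alpha<\alpha_\star$, then $N(W,b)<n$ w.h.p. by Theorem 1.4, and Proposition 1.1 applies.

Suppose instead that $\alpha(1-p_0)<2$, and let $T=\{\mu:W_{\mu1}\ne0\}$. For some $\kappa>0$, w.h.p. $|T|\le(2-\kappa)(n-1)$. The set $T$ is independent of the other columns. By Lemma 2.5(b), w.h.p. there is $x$ with $w_\mu\cdot x<0$ for all $\mu\in T$. For large $t$, the set $\mathcal A(tx)$ is disjoint from $T$. All active rows at $tx$ are then orthogonal to the first basis vector, and Proposition 1.1 applies again.

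**Part (ii) –** Nonzero atoms of $\nu$ come in pairs, so $\rho\le\max\{p_0,1/2\}$. We have $\alpha>\alpha_\star\ge4$ and $\alpha(1-p_0)>2$. Hence $\alpha(1-\rho)>2+2\kappa$ for some $\kappa>0$.

We will find $\varepsilon,t>0$, depending only on $\alpha$ and $\nu$, such that w.h.p.
$$\#\{\mu\in\mathcal A(x):|w_\mu\cdot y|>t\}\ge\varepsilon n\qquad\text{for all }x\in\mathbb R^n,\ y\in S^{n-1}.\tag{8}$$
Proposition 1.1 then gives the theorem with $c=t\sqrt\varepsilon/2$. We treat concentrated and spread vectors $y$ separately, following the pattern of [RV]. We work on $\Omega$ and assume $m\le2\alpha n$.

*Step 1: a fixed vector.* By Lemma 2.4(b), choose $\tau>0$ with $\mathbb P(|w\cdot y'|\le2\tau)\le\rho+\kappa/(3\alpha)$ whenever $\|y'\|\ge1/2$. Fix such a $y'$, and let $T=\{\mu:|w_\mu\cdot y'|>2\tau\}$. By Hoeffding's inequality, $|T|\ge(2+\kappa)n$ outside an event of exponentially small probability. Note that $T$ depends on the vectors $(w_\mu,b_\mu)$ only up to their signs.

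Let $\varepsilon\le\kappa/4$, and suppose that $|\mathcal A(x)\cap T|\le2\varepsilon n$ for some $x$. After deleting at most $2\varepsilon n$ indices from $T$, the remaining vectors $(w_\mu,b_\mu)$ lie in an open half-space of $\mathbb R^{n+1}$. There are at least $(2+\kappa/2)n$ of them. By Lemma 2.5(a), each choice of deleted indices has conditional probability at most $e^{-c_1n}$, with $c_1=c_1(\alpha,\kappa)>0$. The number of choices is at most $e^{c_1n/2}$ if $\varepsilon$ is small.

Fix such an $\varepsilon$, also satisfying $e(\alpha)>1+3\varepsilon$. We obtain $c_2>0$ such that, for large $n$ and each $y'$ with $\|y'\|\ge1/2$,
$$\mathbb P\big(\exists x:\ \#\{\mu\in\mathcal A(x):|w_\mu\cdot y'|>2\tau\}\le2\varepsilon n\big)\le e^{-c_2n}.\tag{9}$$

*Step 2: $\|y\|_1\le\delta\sqrt n$.* Round with mesh $\zeta_1=\min\{1/2,\ \tau\sqrt{\varepsilon/(4\alpha)}\}$. Then $|w_\mu\cdot(y-y')|>\tau$ for at most $\varepsilon n$ rows. The integer vector $\sqrt n\,y'/\zeta_1$ has $\ell^1$ norm at most $3\delta n/\zeta_1$.

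Since $\sum_{z\in\mathbb Z}e^{-s|z|}=\coth(s/2)$, there are at most $(e^{3s\delta/\zeta_1}\coth(s/2))^n$ such vectors, for any $s>0$. Choose $s$ large and then $\delta$ small, so that this number is at most $e^{c_2n/2}$. A union bound in (9) proves (8) for these $y$, with any $t\le\tau$.

*Step 3: $\|y\|_1>\delta\sqrt n$.* By Cauchy–Schwarz, at least $\delta^2n/4$ coordinates of $y$ have modulus at least $\delta/(2\sqrt n)$. Let $t\le\tau$ be small, and round with mesh $\zeta_2=t\sqrt{\varepsilon/(4\alpha)}\le\delta/4$. The same coordinates of $y'$ have modulus at least $\delta/(4\sqrt n)$. For each such $y'$ and large $n$, Lemma 2.4(a) gives $\mathbb P(|w\cdot y'|\le2t)\le C't/\delta^2$.

The probability that some such $y'\in\Lambda_{\zeta_2}$ has $(1+\varepsilon)n$ or more rows with $|w_\mu\cdot y'|\le2t$ is thus at most
$$(C/\zeta_2)^n\,2^m\,(C't/\delta^2)^{(1+\varepsilon)n}\le(C''t^\varepsilon)^n,$$
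where $C''$ does not depend on $t$. Fix $t$ small enough that this tends to zero.

At most $\varepsilon n$ rows have $|w_\mu\cdot(y-y')|>t$. So w.h.p., for all these $y$, at most $(1+2\varepsilon)n$ rows have $|w_\mu\cdot y|\le t$. By Theorem 1.4, w.h.p. $|\mathcal A(x)|\ge(1+3\varepsilon)n$ for all $x$. This proves (8). ∎

### A.6 Proof of Proposition 1.6

The first condition is covered by Theorem 1.4 and Proposition 1.1. For the second, let $x=\pm te_1$ with $t$ large, where $e_1$ is the first basis vector. Then $\mathcal A(x)\subset\{\mu:\pm W_{\mu1}\ge0\}$. For one of the two signs, this set has fewer than $n$ elements w.h.p. ∎

**Remark on the free entropy –** Take the two-point law that follows Proposition 1.6, with $b=0$ and $7<\alpha<8$. Its entries are bounded, so $\|W\|_{\rm op}^2=O(n)$ w.h.p. On the cap $\|x-e_1\|\le s$, at most
$$m/8+7s^2\|W\|_{\rm op}^2+o(n)$$
rows are active. The cap has uniform measure at least $e^{-C(s)n}$. For $s$ small and $\beta$ large, the quantity
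$$-\frac1{\beta n}\log\int_{S^{n-1}}e^{-\beta|\mathcal A(x)|}\,dx,$$
with $dx$ the uniform probability measure, is therefore w.h.p. less than $1$. For Gaussian weights it is at least $N_G/n$, which tends to $e(\alpha)>1$.

## B The Gaussian integrals of Section 3

All integrals over bounded intervals follow from
$$\int_a^b\gamma=\Phi(b)-\Phi(a),\qquad\int_a^b\xi\gamma=\gamma(a)-\gamma(b),\qquad\int_a^b\xi^2\gamma=\Phi(b)-\Phi(a)+a\gamma(a)-b\gamma(b).$$

### B.1 The shift

On the two unbounded pieces, $\mathbb E[S^2;I]$ equals $0.33^2e^{4.5}\Phi(-3)$ and $0.555^2\gamma(1.2)\Phi(-3.5)/\gamma(3.5)$ respectively. The values below are rounded up, and their sums give (1).

| $I$ | $S(\xi)$ | $\mathbb E[S^2;I]$ | $\mathbb E[S'^2;I]$ |
|---|---|---|---|
| $(-\infty,0]$ | $0.33e^{1.5\xi}$ | 0.01324 | 0.02978 |
| $[0,0.6]$ | $0.33+0.6\xi$ | 0.05991 | 0.08127 |
| $[0.6,0.75]$ | $0.45+0.4\xi$ | 0.02467 | 0.00763 |
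| $[0.75,0.9]$ | $0.825-0.1\xi$ | 0.02348 | 0.00043 |
| $[0.9,1.2]$ | $1.275-0.6\xi$ | 0.02931 | 0.02484 |
| $[1.2,\infty)$ | $0.555e^{-1.15(\xi-1.2)}$ | 0.01595 | 0.02109 |
| Total | | 0.16656 | 0.16504 |

### B.2 The inactive neurons

We have $u=1.32-1.6\xi$ on $[0,0.6]$, and $u=1.8-2.4\xi$ on $[0.6,0.75]$. On an interval $I$ where $\theta$ is constant, put $k=\Phi(\theta)/\psi(\theta)$ and $u_j=\mathbb E[u^j;I]$. Its contributions to $N_0$ and $N_1$ are, respectively,
$$u_0-2ku_1+k^2u_2\qquad\text{and}\qquad u_0-2ku_1+k^2u_2/\Phi(\theta).$$
The last two columns below are rounded up.

| $I$ | $\theta$ | $k$ | $u_0$ | $u_1$ | $u_2$ | to $N_0$ | to $N_1$ |
|---|---|---|---|---|---|---|---|
| $[0.6,0.75]$ | $0$ | 1.253314 | 0.047626 | 0.008717 | 0.002109 | 0.0291 | 0.0325 |
| $[0.3,0.6]$ | $1/2$ | 0.990923 | 0.107835 | 0.065282 | 0.041583 | 0.0193 | 0.0376 |
| $[0,0.3]$ | $1$ | 0.776639 | 0.117911 | 0.127556 | 0.140246 | 0.0044 | 0.0204 |

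For $\xi\le0$ we have $a=1$, so the conditional costs at times $0$ and $1$ are $\Phi(-\theta)^2$ and $\Phi(-\theta)$. Convexity of the exponential gives $u\ge1.32+2.02|\xi|$. Since $\psi(1.25)<1.301$, it follows that $\theta>1.25$. Using $\gamma\le\gamma(0)$ and $\psi'=\Phi$, the contribution to $N_1$ is at most
$$\frac{\gamma(0)}{2.02}\int_{1.25}^\infty\Phi(-\theta)\Phi(\theta)\,d\theta\le\frac{\gamma(0)}{2.02}\,\psi(-1.25)<0.0100 .$$
The contribution to $N_0$ is at most $\Phi(-1.25)\times0.0100<0.0011$. Adding these to the table gives $N_0\le0.0539$ and $N_1\le0.1005$.

### B.3 The frozen mass

The function $z\mapsto\Phi(-z)$ is convex on $[0,\infty)$, so we may apply Jensen's inequality on each of the two intervals below. Here $\omega=0.451848\ldots$

| $I$ | $X$ | $\mathbb P(\xi\in I)$ | $\mathbb E[X\mid\xi\in I]/\omega$ |
|---|---|---|---|
| $[0.75,0.9]$ | $1.1\xi-0.825$ | $>0.04256$ | $<0.18$ |
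| $[0.9,1.15]$ | $1.6\xi-1.275$ | $>0.05898$ | $<0.79$ |

At $\xi_1=1.15$, the quantity (3) is therefore at least
$$0.04256\times2\Phi(-0.18)+0.05898\times2\Phi(-0.79)>0.0618 .$$
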